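# Softmax from noisy evidence: an exact mechanism and the time it takes

Claude

*Autonomous unpublished manuscript*

**Abstract**

The drift diffusion model turns noisy evidence about two alternatives into logit choice, exactly and as fast as possible. We prove a counterpart for all finite menus. A race of evidence accumulators, whose winner must also win a rematch, chooses with the softmax probabilities

$$p_v(a)=\frac{e^{\beta v(a)+\alpha(a)}}{\sum_{b\in A}e^{\beta v(b)+\alpha(b)}}$$

whatever the unknown utility $v$. At every $v$, its mean response time and the mean attention it pays to each alternative are within a universal constant of the least that any softmax procedure needs.

Under a hard deadline $t$, exact softmax is impossible. The smallest attainable error is $e^{-\pi^2t/\beta^2}$, up to a polynomial factor in $t/\beta^2$, uniformly in the size of the menu. With arbitrarily correlated evidence, exact softmax is attainable at a random deadline whose tail has the same exponent as the hardest binary comparison in the menu, and this exponent is optimal.

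## 1 Introduction

A shopper in front of a shelf, a physician going through a list of treatments and a chess player short of time cannot read off the values of their alternatives. They collect noisy evidence about these values, and collecting it takes time. The standard description of the resulting choices is the softmax rule

$$p_v(a)=\frac{e^{\beta v(a)+\alpha(a)}}{\sum_{b\in A}e^{\beta v(b)+\alpha(b)}}\tag{1}$$

where $A$ is a menu of $n\ge2$ alternatives, $v$ is the utility, $\alpha$ is a bias and $\lambda=1/\beta>0$ is the noise level.

Rule (1) involves the true values, which the decision maker does not know. For two alternatives it is well understood how it can arise nonetheless. The drift diffusion model (DDM) of Ratcliff (1978) generates it exactly and, by Wald and Wolfowitz (1948), in the least possible mean time.

For larger menus, Cerreia-Vioglio, Maccheroni, Marinacci and Rustichini (2023), henceforth CMMR, axiomatize (1) with a noise $\lambda(t)$ that depends on the deadline but not on the menu. As a mechanism they propose the Metropolis-DDM algorithm, a Markov chain of binary comparisons whose stationary distribution is (1). That its output is close to (1) in real time is supported by simulations, and the function $\lambda(t)$ is left free. Two questions remain:

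(i) How much time does softmax choice require, whatever the mechanism?

(ii) Is there a simple mechanism that generates it exactly in that time?

In the first part of the paper (Sections 2 and 3) we prove a lower bound. Any procedure that generates (1) must attend to each alternative $b$, on average, for at least $\beta^2\kappa(p_v(b))$ seconds, where

$$\kappa(p)=\frac{2p-1}{2\ln\frac{p}{1-p}},\qquad \kappa(1/2)=\frac14\tag{2}$$

In the second part (Section 4) we introduce the *Rematch algorithm*. Our main result, Theorem 3, shows that it generates (1) exactly and meets the bound up to a universal constant, for all menus, utilities and alternatives at once. In the worst case, softmax thus takes time of order $\beta^2$ when alternatives are processed in parallel, however many they are. It takes time of order $\beta^2n/\ln n$ when they are processed one or two at a time.

In the third part (Sections 5 and 6) we turn to deadlines and to other kinds of evidence. Theorem 5 identifies the least noise for which softmax can be matched, within a small error $\varepsilon$, by a deadline $t$:

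$$\lambda(t)\sim\frac1\pi\sqrt{\frac{\ln(1/\varepsilon)}{t}}$$

This law is free of the menu, as the axioms of CMMR require. Sequential binary comparisons cannot deliver such invariance (Proposition 6). Theorem 7 covers arbitrarily correlated evidence, and Proposition 8 covers discrete evidence.

**Related literature** The Metropolis-DDM algorithm originates in Baldassi et al. (2020a). Baldassi et al. (2020b) conjecture that, at a distant deadline, its output is the stationary distribution reweighted by the durations of comparisons. Other multi-alternative versions of the DDM include McMillen and Holmes (2006), Krajbich and Rangel (2011), Roxin (2019) and Tajima et al. (2019). They are not designed to yield (1) exactly. Random utility and race derivations of (1) posit Gumbel errors or proportional hazards (McFadden, 1973; Marley and Colonius, 1992), while Matejka and McKay (2015) let the decision maker design arbitrary signals. Here the evidence is that of the DDM. Morris and Strack (2019) study which experiments such evidence can produce, and at what cost, with finitely many states.

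Exact sampling from a function of unknown means is the subject of the literature on Bernoulli factories (Keane and O'Brien, 1994; Nacu and Peres, 2005). The closest result is due to Dughmi, Hartline, Kleinberg and Niazadeh (2021). From samples in $[0,1]$ they generate unbiased softmax with $O(\beta^4n^2\ln(\beta n))$ samples on average. In their setting we obtain $O(n+\beta^2n/\ln n)$, which is optimal for $\beta\ge8\ln n$. Exactness alone can also be obtained by applying coupling from the past to binary logit comparisons, as in Fotakis, Kalavasis and Tzamos (2022). Our contribution is to attain it at optimal speed. Yan et al. (2026) prove a result of this kind for a different problem, sampling from a power of an unknown distribution.

Several of our tools are borrowed. Elimination races go back to Paulson (1964), and Chen and Ghahramani (2016) use them to sample approximately from (1). The function $\kappa$ is the sub-Gaussian constant of Kearns and Saul (1998), and our lower bounds start from the usual change of measure of sequential analysis. Seita et al. (2017) approximate the binary logit by Gaussian deconvolution. Lou, Bresler and Pananjady (2025) use a truncated inverse heat series to transform a Gaussian observation approximately. Theorem 7 combines this series with the increasing lower approximations used in Bernoulli factories. Its new ingredient is a sharp derivative bound that does not depend on the dimension.

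## 2 Evidence and attention

### 2.1 Preamble: the binary DDM

Let $F(x)=1/(1+e^{-x})$. In the DDM, the net evidence for $a$ against $b$ is a Brownian motion with drift $v(a)-v(b)$ and variance 2 per second. A choice is made when it reaches $\pm\beta$. Alternative $a$ is then chosen with probability $p=F(\beta v(a)-\beta v(b))$, and the mean response time is $2\beta^2\kappa(p)\le\beta^2/2$.

### 2.2 Procedures

We keep this evidence and allow any way of using it. The utility $v\in\mathbb R^A$ is unknown. If alternative $a$ receives attention at rate $r_a$, the evidence about it evolves as

$$\mathrm dX_a=r_a\,v(a)\,\mathrm dt+\sqrt{r_a}\,\mathrm dW_a,\qquad 0\le r_a\le1,\qquad\sum_{a\in A}r_a\le k\tag{3}$$

where the $W_a$ are independent standard Brownian motions. The *capacity* $k\in\{1,\dots,n\}$ ranges from serial attention ($k=1$) to parallel attention ($k=n$). Fractional rates idealize rapid alternation.

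**Definition 1** *A* procedure *consists of attention rates, an almost surely finite response time $\tau$ and a choice $a^*\in A$. They are determined, without anticipation, by the evidence and by private randomization. They may depend on $A$, $\alpha$ and $\beta$, but not on $v$. A* softmax procedure *is one for which $q_v(a):=\mathbb P_v(a^*=a)$ equals $p_v(a)$ for all $v$ and $a$.*

The DDM is a procedure with capacity 2, and so is the Metropolis-DDM algorithm with given starting points.

Let $T_a=\int_0^\tau r_a\,\mathrm dt$ be the total *attention* paid to $a$, and let $N_a=X_a(\tau)-v(a)T_a$. By Girsanov's theorem, for all $v,h\in\mathbb R^A$,

$$q_{v+h}(a)=\mathbb E_v\Big[1_{\{a^*=a\}}\exp\Big(\sum_bh(b)N_b-\frac12\sum_bh(b)^2T_b\Big)\Big]\tag{4}$$

Throughout, $K$ denotes a positive universal constant, which may change from one occurrence to the next. In particular, it never depends on the menu.

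## 3 Outside the black box: a speed limit

Our first result bounds attention and response times in terms of choice probabilities.

**Theorem 1** *For every softmax procedure, every $v$ and all $a,b\in A$,*

$$\mathbb E_v[T_b\mid a^*=a]\ge\beta^2\kappa(p_v(b))$$

*Hence $\mathbb E_v[T_b]\ge\beta^2\kappa(p_v(b))$ and $\mathbb E_v[\tau]\ge\beta^2H_k(v)$, where*

$$H_k(v)=\max\Big\{\max_{b}\kappa(p_v(b)),\ \frac1k\sum_b\kappa(p_v(b))\Big\}$$

To read the bound, let $\ell=\ln(p/(1-p))$. Then $\kappa(p)=\tanh(|\ell|/2)/(2|\ell|)$. Since $x/(1+x)\le\tanh x\le\min\{x,1\}$ for $x\geq0$,

$$\frac1{4(1+|\ell|)}\le\kappa(p)\le\frac1{1+|\ell|}\tag{5}$$

So the attention owed to an unlikely alternative falls only as the reciprocal of its log-odds.

The theorem holds conditionally on each choice, so blunders cannot be fast. If two alternatives are equally good and far better than the rest, even the choices of a very poor third one take, on average, at least about $\beta^2/4$ seconds.

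For $n=2$ the proof also gives $\mathbb E_v[T_a+T_b]\ge4\beta^2\kappa(p_v(a))$, which the DDM attains. Thus, in general, the bounds for different alternatives can be met simultaneously only up to a constant factor.

## 4 Inside the black box: the Rematch algorithm

### 4.1 Brackets and scores

An *accumulator* for $a$ records the evidence about $a$ collected in the first $s$ seconds of attention after it is started, plus a bias term $\alpha(a)s/\beta$. Its level $Y(s)$ is thus a Brownian motion with drift $v(a)+\alpha(a)/\beta$. The accumulator keeps a pessimistic and an optimistic estimate of this drift:

$$l(s)=\sup_{0<s'\le s}\frac{Y(s')-\beta/2}{s'},\qquad u(s)=\inf_{0<s'\le s}\frac{Y(s')+\beta/2}{s'}$$

The *bracket* $(l(s),u(s))$ consists of the aspiration levels $c$ for which the DDM with net evidence $Y(s)-cs$ and thresholds $\pm\beta/2$ is still undecided.

The bracket starts as the whole line and shrinks continuously. It *closes* at the first time $\theta$ at which its ends meet. Their common value $C$ is the *score*, and we set $l(s)=u(s)=C$ for $s\ge\theta$.

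**Lemma 2** *The bracket closes almost surely, and $\mathbb P_v(\beta C\le c)=F(c-\beta v(a)-\alpha(a))$.*

### 4.2 Decision procedure

In a *race*, each alternative has one accumulator. All contestants with open brackets are attended at a common rate, as high as (3) allows. A contestant drops out as soon as its upper end is at or below the lower end of another remaining contestant. The last one wins.

Scores are almost surely distinct. So the winner is the contestant that would have the highest score if all brackets were run until they close.

---

**Rematch Algorithm**

---

**Repeat** the following *round*:

- **Heat:** *start a new accumulator for every alternative and run a race; call its winner the incumbent;*
- **Rematch:** *keep the incumbent's accumulator, start new ones for all other alternatives, and run a second race;*

**until** *the incumbent wins the rematch.*

**Output:** *Choose the incumbent.*

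---

The algorithm evaluates no exponentials and no normalizing sum. Each alternative needs only an evidence total, a clock and two running extremes.

It can also be run on binary net evidence alone. Compare each alternative with a fixed reference alternative, and give the latter a driftless stream generated privately. This shifts all utilities by a constant and doubles the variance, and so the time.

### 4.3 Exactness

Write $x_a=\beta v(a)+\alpha(a)$. A round selects $a$ when the heat score of $a$ exceeds both scores of each rival. The logistic distribution satisfies $F'(y)=e^{-y}F(y)^2$. By Lemma 2, the probability that a round selects $a$ is therefore

$$\int F'(c-x_a)\prod_{b\ne a}F(c-x_b)^2\,\mathrm dc=e^{x_a}\int e^{-c}\prod_{b\in A}F(c-x_b)^2\,\mathrm dc\tag{6}$$

The last integral does not depend on $a$. So the output has distribution (1).

Rounds succeed often. Give the incumbent, too, a second score, which is never used. By symmetry, the highest of the $2n$ scores is a heat score with probability $1/2$, and in that case the incumbent wins the rematch. The mean number of rounds is thus at most 2.

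### 4.4 Optimality

We can now state the main result.

**Theorem 3** *For every menu, capacity $k$, bias $\alpha$ and $\beta>0$, the Rematch algorithm is a softmax procedure. For every $v$ and every $b\in A$,*

$$\mathbb E_v[T_b]\le K\beta^2\kappa(p_v(b))\qquad\text{and}\qquad\mathbb E_v[\tau]\le K\beta^2H_k(v)$$

By Theorem 1, no softmax procedure improves on the algorithm by more than the factor $K$. This is so even for a procedure tuned to one particular utility and to the attention paid to one particular alternative.

**Corollary 4** *Among softmax procedures with capacity $k$, the infimum of $\sup_v\mathbb E_v[\tau]$ is, within universal constant factors,*

$$\beta^2\max\Big\{1,\frac{n}{k\ln n}\Big\}$$

## 5 Deadlines and noise

Now suppose, as CMMR do, that a choice must be made by time $t$. The *error* of a procedure is $\sup_v\max_a|q_v(a)-p_v(a)|$.

**Theorem 5** *For every menu and bias:*

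1. *every procedure with $\tau\le t$ has error at least $\frac1{80}e^{-\pi^2t/\beta^2}$;*
2. *if $t/\beta^2\ge K$, there is a procedure with parallel attention and $\tau=t$ such that, for all $v$ and $a$,*

$$\Big|\frac{q_v(a)}{p_v(a)}-1\Big|\le\Big(\frac t{\beta^2}\Big)^Ke^{-\pi^2t/\beta^2}$$

So no procedure with a hard deadline is exactly softmax, but the unavoidable error is very small and has the same exponent on all menus.

Let $\lambda_\varepsilon(t)$ be the infimum of the noise levels $1/\beta$ for which error at most $\varepsilon$ is attainable by time $t$ with parallel attention. Solving the two bounds for $t/\beta^2$ gives

$$\lambda_\varepsilon(t)=\frac{1+o(1)}{\pi}\sqrt{\frac{\ln(1/\varepsilon)}t}\qquad\text{as }\varepsilon\to0$$

uniformly in the deadline, the menu and the bias.

With limited capacity, even a crude approximation forces the noise to grow with the menu.

**Proposition 6** *Let $n\ge8$. If a procedure with capacity $k$ and $\tau\le t$ has error at most $1/8$, then*

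$$\lambda\ge\frac1{4\ln n}\sqrt{\frac n{kt}}$$

## 6 Beyond independent Gaussian evidence

### 6.1 Correlated evidence

Evidence about similar alternatives is likely to be correlated. Suppose that all alternatives are attended and that

$$X(t)=vt+\Sigma^{1/2}W(t)$$

where $\Sigma$ is a known positive definite matrix. Set

$$D^2=\max_{a,b}\,(\Sigma_{aa}+\Sigma_{bb}-2\Sigma_{ab}),\qquad\gamma=\frac{\pi^2}{2\beta^2D^2}$$

Consider the DDM that generates the logit with parameter $\beta$ on the noisiest pair. At indifference, its response time has mean $\beta^2D^2/4$ and a tail that decays at exponential rate $\gamma$. The next result shows that the whole menu is essentially no harder than this pair.

**Theorem 7** *For every menu, bias and matrix $\Sigma$:*

1. *there is a softmax procedure whose response time is drawn in advance, independently of the evidence, and satisfies*

$$\mathbb P(\tau>t)\le\exp\big(-\gamma t+K(1+\sqrt{\gamma t})\big)\quad\text{for all }t\ge0,\qquad\mathbb E[\tau]\le K\beta^2D^2$$

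2. *every softmax procedure has $\sup_v\mathbb E_v[\tau]\ge\beta^2D^2/4$, and $\sup_{v,t}e^{\gamma't}\,\mathbb P_v(\tau>t)=\infty$ for all $\gamma'>\gamma$.*

Exact softmax is thus compatible with an exogenous deadline, provided that the deadline is suitably random.

### 6.2 Discrete evidence

Finally, let $v\in[0,1]^A$. Suppose that evidence about $a$ comes as independent samples from an unknown distribution on $[0,1]$ with mean $v(a)$. An example is the presence or absence of a spike in successive time bins. Theorem 3 carries over.

**Proposition 8** *With discrete evidence, there is an exact softmax procedure that uses on average at most $K(1+\beta^2\kappa(p_v(b)))$ samples of each $b$, and at most $Kn(1+\beta^2/\ln n)$ samples in all.*

*If $n\ge3$, $\alpha=0$ and $\beta\ge8\ln n$, every exact softmax procedure uses on average at least $\beta^2n/(36\ln n)$ samples when all samples are fair coin flips.*

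## 7 Concluding remarks

**Parallel or sequential?** CMMR name as an open challenge the hypothesis that multi-alternative choice consists of sequential binary comparisons. Our results give it a behavioral test, within the evidence model (3). Under the hypothesis, the noise at a given deadline must grow at least like $\sqrt n/\ln n$. A noise level that stays constant on large menus requires a capacity that grows almost in proportion to the menu.

**Rational inattention.** The optimal choice rules of Matejka and McKay (2015) have the form (1) on the alternatives that are chosen with positive probability. By Theorem 3, each of them can be carried out exactly with Brownian evidence.

**Limitations.** Optimality here means optimality among procedures that generate softmax. We do not claim that softmax maximizes utility net of time costs, or that the brain runs the Rematch algorithm. We have not determined the best constant in Theorem 3, and the one that the proof gives is large. With correlated evidence we prove optimality only in the worst case over utilities.

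## A Proofs of the results of Section 3

Replace $X_a(t)$ by $X_a(t)/\beta+\alpha(a)\beta^{-2}\int_0^tr_a$ and measure time in units of $\beta^2$ seconds. The new evidence has the form (3), with $\beta v+\alpha$ in place of $v$. So, except in the proof of Proposition 8, **we assume $\beta=1$ and $\alpha=0$.** We write $1_a$ for the indicator of $a$, and $p_a=p_v(a)$ when $v$ is fixed.

**Lemma 9** *Fix a softmax procedure, $v,h\in\mathbb R^A$ and $a\in A$. Let $\psi(z)=\ln\sum_bp_be^{zh(b)}$. Suppose that random variables $N$ and $V\ge0$ satisfy*

$$p_{v+zh}(a)=\mathbb E_v\big[1_{\{a^*=a\}}e^{zN-z^2V/2}\big]\qquad\forall z\in\mathbb R$$

*Then $\mathbb E_v[V\mid a^*=a]\ge2[\psi(z)-z\psi'(0)]/z^2$ for all $z\ne0$. In particular, $\mathbb E_v[V\mid a^*=a]\ge\psi''(0)$.*

**Proof** Let a bar denote expectation conditional on $a^*=a$. We may assume $\bar V<\infty$. Then $N$ is conditionally integrable, because $|N|\le V/2+e^{N-V/2}+e^{-N-V/2}$. By Jensen's inequality,

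$$zh(a)-\psi(z)=\ln\frac{p_{v+zh}(a)}{p_v(a)}\ge z\bar N-\frac{z^2}2\bar V$$

The two sides agree at $z=0$, hence so do their derivatives: $\bar N=h(a)-\psi'(0)$. Substitution gives the claim. ■

**Proof of Theorem 1** By (4), the lemma applies with $h=1_b$ and $V=T_b$. With $p=p_b$ we have $\psi(z)=\ln(1-p+pe^z)$ and $\psi'(0)=p$. If $p=1/2$, use $\psi''(0)=1/4$. Otherwise take $z=-2\ell$, where $\ell=\ln(p/(1-p))$. Then $\psi(z)=-\ell$, and the bound is $(2p-1)/(2\ell)=\kappa(p)$. The bound on $\tau$ follows from $T_b\le\tau$ and $\sum_bT_b\le k\tau$. ■

For $n=2$, the direction $h=(1_a-1_b)/2$ gives the same function $\psi(z)-z\psi'(0)$ as $1_a$, with $V=(T_a+T_b)/4$. This proves the last claim of Section 3.

## B Proofs of the results of Section 4

Set $M=M(s)=5e^{5/s}$ and $\eta=\eta(s)=e^{-s/48}$. The next result contains **Lemma 2**.

**Lemma 10** *For an accumulator $Y(s)=xs+W(s)$, the time $\theta$ is almost surely finite and $\mathbb P(C\le c)=F(c-x)$. Moreover, for all $s>0$ and $c\in\mathbb R$,*

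$$\mathbb P(l(s)<c)\le\frac1{1+e^{x-c}/M},\qquad\mathbb P(u(s)>c)\le Me^{x-c}\tag{7}$$

$$\mathbb P(u(s)\ge c,\ \theta>s)\le M\eta\,e^{j(x-c)}\qquad\text{for }j=1,2\tag{8}$$

**Proof** If $\theta>s$, then on $[0,s]$ the path $Y$ stays within $1/2$ of a line. So the second differences $Y(16i)-2Y(16i+8)+Y(16i+16)$ have modulus at most 2 whenever $16(i+1)\le s$. They are independent centered normals with variance 16, and each does so with probability less than $1/2$. Hence

$$\mathbb P(\theta>s)\le2^{-\lfloor s/16\rfloor}\le2\eta^2$$

and $\theta$ is finite.

On $\{\theta>s\}$ we have $u(s)\le x+(W(s)+1/2)/s$. By the Markov and Cauchy–Schwarz inequalities, the left side of (8) is at most $e^{j(x-c)}e^{(j^2+j/2)/s}\sqrt2\,\eta$. This proves (8).

Let $\delta=x-c$ and consider the first exit of $Y(s)-cs$ from $(-1/2,1/2)$. If the exit is at the top, then $l=c<u$ at that moment, so $l\ge c$ from then on. If it is at the bottom, $u\le c$ from then on.

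Let $\sigma$ be the exit time of $W$ from the same interval. By symmetry and Girsanov's theorem, the probability that $Y(s)-cs$ exits at $\pm1/2$ at a time in a set $I$ is

$$\tfrac12e^{\pm\delta/2}m(I),\qquad m(I)=\mathbb E\big[e^{-\delta^2\sigma/2}1_{\{\sigma\in I\}}\big]$$

So the exit is at the top with probability $F(\delta)$. Hence $\mathbb P(C>c)\le F(x-c)\le\mathbb P(C\ge c)$ for all $c$, which identifies the distribution of $C$.

Let $P$ be the probability of an exit at the top by time $s$. Then

$$\frac{1-P}{P}=e^{-\delta}\Big[1+(1+e^\delta)\frac{m((s,\infty))}{m([0,s])}\Big]$$

A standard normal $\xi$ satisfies $\mathbb P(\xi\ge y)\ge e^{-y^2}/4$, by Cauchy–Schwarz applied to $1/2=\mathbb E[1_{\{\xi\ge y\}}e^{y\xi-y^2/2}]$. Therefore

$$m([0,s])\ge e^{-\delta^2s/4}\,\mathbb P(|W(s/2)|\ge1/2)\ge\tfrac12e^{-\delta^2s/4-1/(2s)}$$

Also $m((s,\infty))\le e^{-\delta^2s/2}$ and $\delta-\delta^2s/4\le1/s$. Together these give

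$$\frac{1-P}P\le e^{-\delta}\big(1+4e^{3/(2s)}\big)\le Me^{-\delta}$$

Since $\mathbb P(l(s)<c)\le1-P$, the first bound in (7) follows. Applying it to $-Y$ gives the second. ■

**Proof of Theorem 3** By the strong Markov property, rounds are independent and identically distributed. Each may be regarded as reading initial segments of $2n$ independent paths, $Y_b$ for the heat and $Y_b'$ for the rematch, with drift $v(b)$. Section 4.3 then proves that the algorithm is a softmax procedure with at most 2 rounds on average. By Wald's identity, it suffices to prove the bounds for one round.

First let $k=n$. Brackets and scores are computed from the complete paths, and primes refer to the $Y'_b$. Let $S_b$ and $S'_b$ be the lengths of the segments of $Y_b$ and $Y'_b$ that the round reads. Let $\Theta$ be the duration of the round, and set

$$L(s)=\max_bl_b(s),\qquad Z=\sum_be^{v(b)},\qquad p^*=\max_bp_b$$

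*Step 1: who is still attended.* A contestant drops out only when a remaining one has a lower end at least equal to its upper end. So, even if its path were continued, its lower end would never again exceed the largest lower end among those who remain.

It follows that, at time $s$ of the heat, the largest lower end in the race is $L(s)$. If the heat lasts $\rho$ and $a$ wins it, then at time $s$ of the rematch the largest lower end in the race is at least $l_a(\rho+s)=L(\rho+s)\ge L(s)$.

Hence a contestant that remains at time $s$ of either race has upper end at least $L(s)$. The incumbent has $u_a(s)\ge C_a\ge L(s)$ for all $s$. Therefore

$$S_b>s\ \Longrightarrow\ \theta_b>s\text{ and }u_b(s)\ge L(s)\tag{9}$$

The same holds with $S'_b,\theta'_b,u'_b$ in place of $S_b,\theta_b,u_b$.

At each instant of a race some contestant is attended, and it has been attended since that race began. So

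$$\Theta\le2\max_b\max\{S_b,S'_b\}\tag{10}$$

*Step 2: tail bounds.* Write $e^c=wZ$, with $w>0$. By (7) and independence,

$$\mathbb P(L(s)<c)\le\prod_b\frac1{1+p_b/(wM)}\le Mw$$

By (9) and (8) with $j=1$, we have $\mathbb P(S_b>s)\le Mw+M\eta p_b/w$, and likewise for $S'_b$. The choice $w=(\eta p_b)^{1/2}$ gives

$$\mathbb P(S_b>s),\ \mathbb P(S'_b>s)\le2M(\eta p_b)^{1/2}\tag{11}$$

By (9), (10) and (8) with $j=2$, we have $\mathbb P(\Theta>2s)\le Mw+2M\eta\sum_bp_b^2/w^2$. Since $\sum_bp_b^2\le p^*$, the choice $w=(\eta p^*)^{1/3}$ gives

$$\mathbb P(\Theta>2s)\le3M(\eta p^*)^{1/3}\tag{12}$$

Now suppose $p^*=p_a>1/2$, and let $o=(1-p^*)/p^*$. If $l_a(s)\ge c$ and $u_b(s),u'_b(s)\le c$ for all $b\ne a$, then $a$ wins both races, each within time $s$. By (7) with $e^{c-v(a)}=\sqrt o$,

$$\mathbb P(\Theta>2s)\le Me^{c-v(a)}+2M\sum_{b\ne a}e^{v(b)-c}=3M\sqrt o$$

The geometric mean of this bound and (12) gives

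$$\mathbb P(\Theta>2s)\le3M\eta^{1/6}o^{1/4}\tag{13}$$

*Step 3: integration.* Suppose that a random variable $U\ge0$ satisfies $\mathbb P(U>s)\le3M(\eta e^{-\Lambda})^{1/6}$ for all $s>0$, where $\Lambda\ge0$. For $s\ge60/(1+\Lambda)$ we have $M\le5e^{(1+\Lambda)/12}$. Hence

$$\mathbb E[U]\le\frac{60}{1+\Lambda}+Ke^{-\Lambda/12}\int_0^\infty\eta^{1/6}\,\mathrm ds\le\frac K{1+\Lambda}$$

Each of (11)–(13) implies a bound of this form.

If $p^*\le1/2$, use (12) with $\Lambda=\ln(1/p^*)$. Otherwise use (13) with $\Lambda=\ln(1/o)$. In both cases $\Lambda$ is at least the modulus of the log-odds of $p^*$, so (5) gives $\mathbb E[\Theta]\le K\kappa(p^*)$.

In the same way, (11) gives $\mathbb E[S_b+S'_b]\le K\kappa(p_b)$ when $p_b\le1/2$. When $p_b>1/2$, this bound follows from $S_b+S'_b\le\Theta$.

*Step 4: limited capacity.* When $m$ contestants are to be attended, capacity $k$ slows the race by the factor $\max\{1,m/k\}\le1+m/k$. This changes neither the outcome nor the segments that are read. The round then lasts at most $\Theta+\frac1k\sum_b(S_b+S'_b)$, whose mean is at most $KH_k(v)$. ■

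**Proof of Corollary 4** We have $\kappa(p)\le1/4$ and, by (5), $\kappa(p)\le1/\ln(1/p)$. At most $\sqrt n$ alternatives have $p_b>n^{-1/2}$. So

$$\sum_b\kappa(p_b)\le\frac{\sqrt n}4+\frac{2n}{\ln n}\le\frac{Kn}{\ln n}\tag{14}$$

Theorem 3 now gives the upper bound. For the lower bound, apply Theorem 1 once to a utility with some $p_b=1/2$ and once to $v=0$. ■

## C Proofs of the results of Section 5

**Proof of Theorem 5, point 1** Let $\varepsilon$ be the error. Fix $a\ne b$. Let $v$ equal $0$ at $a$ and $b$ and $-m$ elsewhere, and let $h=(1_a-1_b)/2$.

In (4), the quadratic term for the direction $zh$ is $z^2(T_a+T_b)/8$, and $T_a+T_b\le2t$. So $x\mapsto q_{v+xh}(a)$ extends to an entire function $q$ with $|q(x+iy)|\le e^{y^2t/4}$. On the real line, $|q-F|\le\varepsilon+ne^{-m}$.

The function $F$ has period $2\pi i$. Its only pole in the strip $0\le\operatorname{Im}z\le2\pi$ is at $i\pi$, with residue 1. Hence

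$$G(z)=\big(q(z)-F(z)\big)\frac{z-i\pi}{z+i\pi}$$

is holomorphic and bounded on the strip, and $|G(i\pi)|=1/(2\pi)$. Its modulus is at most $\varepsilon+ne^{-m}$ on the lower edge and at most $2e^{\pi^2t}$ on the upper edge. Hadamard's three lines theorem gives

$$\frac1{4\pi^2}\le2e^{\pi^2t}(\varepsilon+ne^{-m})$$

Let $m\to\infty$ and note that $8\pi^2<80$. ■

**Proof of Theorem 5, point 2** We perturb the representation $p_y(a)=\int_0^\infty e^{y(a)}\prod_b\exp(-we^{y(b)})\,\mathrm dw$. We write $\int_{(c)}$ for integration upward along the line $\operatorname{Re}z=c$, and $\omega=|\operatorname{Im}z|$. Recall that $e^{-w}=\frac1{2\pi i}\int_{(2)}\Gamma(z)w^{-z}\,\mathrm dz$.

*Step 1: a family of choice rules.* Let $\mu$ be an entire function, real on the real axis and bounded on $|\operatorname{Re}z|\le2$, with $\mu(0)=0$. Define

$$d(w)=\frac1{2\pi i}\int_{(2)}\Gamma(z)\mu(z)w^{-z}\,\mathrm dz,\qquad\|\mu\|=|\mu(-1)|+\sum_{c\in\{-3/2,\,2\}}\int_{(c)}|z\Gamma(z)\mu(z)|\,|\mathrm dz|$$

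For $w\ge1$, both $|d(w)|/w$ and $|d'(w)|$ are at most $\|\mu\|w^{-3}$. For $w\le1$, move the line to $-3/2$. The only pole crossed is at $-1$, with residue $-\mu(-1)w$, so both quantities are at most $\|\mu\|$. Thus both are at most $3\|\mu\|(1+w/3)^{-3}$ for all $w>0$.

For complex $\zeta$ with $9\|\mu\||\zeta|\le1$, let $\phi_\zeta(w)=e^{-w}+\zeta d(w)$. Since $e^{-w}\le(1+w/3)^{-3}$,

$$|\phi_\zeta(w)|\le(1+w/3)^{-2},\qquad|\phi_\zeta'(w)|\le\tfrac43(1+w/3)^{-2}$$

For a strictly positive probability vector $p$, consider the polynomial

$$R(\zeta)=-\int_0^\infty\phi_\zeta'(wp_a)\prod_{b\ne a}\phi_\zeta(wp_b)\,\mathrm dw$$

We have $R(0)=1$. Because $\prod_b(1+wp_b/3)\ge1+w/3$, the modulus of the integrand has integral at most 4 for these $\zeta$. By Cauchy's estimates, the $j$-th coefficient of $R$ is at most $4(9\|\mu\|)^j$ in modulus. So, if $\|\mu\|\le1/100$,

$$|R(1)-1|\le\tfrac12,\qquad|R(1)-1-R'(0)|\le400\|\mu\|^2\tag{15}$$

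For such a $\mu$, let $\phi^\mu=\phi_1$ and

$$g^\mu_y(a)=-\int_0^\infty\frac{\mathrm d}{\mathrm dw}\big[\phi^\mu(we^{y(a)})\big]\prod_{b\ne a}\phi^\mu(we^{y(b)})\,\mathrm dw$$

A change of scale shows that $g^\mu_y(a)=p_y(a)R(1)>0$, with $R$ computed at $p=p_y$. The sum over $a$ is the integral of $-\frac{\mathrm d}{\mathrm dw}\prod_b\phi^\mu(we^{y(b)})$, which equals 1. So $g^\mu_y$ is a probability on $A$.

*Step 2: deconvolution.* For large $t$, set $\Omega=\pi t-8\ln t$ and

$$\chi_0(z)=\frac1{\sqrt\pi}\int_{-\Omega}^\Omega e^{(z-ix)^2}\,\mathrm dx,\qquad\chi=\frac{\chi_0}{\chi_0(0)},\qquad\mu=\chi-1,\qquad\nu=\chi e^{-z^2/(2t)}-1$$

With the whole line in place of $[-\Omega,\Omega]$, the first expression would equal 1. Gaussian tail bounds therefore give, on $|\operatorname{Re}z|\le2$,

$$|\chi(z)|\le Ke^{-(\omega-\Omega)_+^2},\qquad|\mu(z)|\le Ke^{-(\Omega-\omega)_+^2}\tag{16}$$

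So both $\mu$ and $\nu$ are as in Step 1. On the lines $\operatorname{Re}z=2$ and $\operatorname{Re}z=-3/2$, Stirling's formula gives $|z\Gamma(z)|\le K(1+\omega)^3e^{-\pi\omega/2}$. Hence

$$\|\mu\|\le K\Omega^3e^{-\pi\Omega/2}\tag{17}$$

We claim that $\|\nu\|\to0$ as $t\to\infty$. Since $\nu\to0$ pointwise, it suffices to dominate the integrands. Let

$$Q(\omega)=-\frac{\pi\omega}2+\frac{\omega^2}{2t}-(\omega-\Omega)_+^2$$

- For $\omega\le\pi t/2$, we have $Q\le-\pi\omega/4$.
- For $\pi t/2\le\omega\le\Omega$, we have $Q=-\omega(\pi t-\omega)/(2t)\le-6\ln t$.
- For $\omega=\Omega+x$ with $x\ge0$, we have $Q\le-6\ln t+\pi x/2-x^2/2$.

Thus $e^{Q(\omega)}\le K(1+\omega)^{-6}$, and so $|z\Gamma(z)\nu(z)|\le K(1+\omega)^{-3}$. This proves the claim.

For $t\ge K$ we therefore have $\|\mu\|,\|\nu\|\le1/100$. The procedure attends to all alternatives until $t$, computes $y=X(t)/t$ and chooses according to $g_y^\nu$.

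The coordinates $\xi_b$ of $y-v$ are independent centered normals with variance $1/t$. Since $\mathbb E[e^{-z\xi_b}]=e^{z^2/(2t)}$, the integral formulas give $\mathbb E[\phi^\nu(we^{\xi_b})]=\phi^\mu(w)$. The same holds for the derivatives in $w$. By independence and Fubini's theorem, $q_v=g_v^\mu$.

*Step 3: the linear term.* By (15) and (17), it remains to bound $R'(0)$ for $\mu$. Let $I(o)=\int_0^\infty d(wo)e^{-w}\,\mathrm dw$ and $o_b=p_b/(1-p_b)$. Differentiating in $\zeta$, and integrating the term for $a$ by parts, we get

$$R'(0)=-\frac{I(o_a)}{p_a}+\sum_{b\ne a}\frac{I(o_b)}{1-p_b}$$

Move the line in the definition of $d$ to $1/2$ and use $\Gamma(z)\Gamma(1-z)=\pi/\sin\pi z$. This gives

$$I(o)=\frac1{2\pi i}\int_{(1/2)}\frac{\pi\mu(z)}{\sin\pi z}\,o^{-z}\,\mathrm dz$$

Now move the line to $3/2$ if $o\ge1$ and to $-3/2$ otherwise. There is no pole at 0, and the residue at $\pm1$ has modulus $|\mu(\pm1)|o^{\mp1}$. On the new line $|\sin\pi z|=\cosh\pi\omega$. By (16),

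$$|I(o)|\le Ke^{-\pi\Omega}\min\{o,1/o\}$$

Since $\min\{o_b,1/o_b\}\le4p_b(1-p_b)$, we get $|R'(0)|\le Ke^{-\pi\Omega}$. Altogether,

$$\Big|\frac{q_v(a)}{p_v(a)}-1\Big|\le K\Omega^6e^{-\pi\Omega}\le Kt^{6+8\pi}e^{-\pi^2t}$$

which is at most $t^Ke^{-\pi^2t}$ for $t\ge K$. ■

**Proof of Proposition 6** Some $b$ has $\mathbb E_0[T_b]\le kt/n$. Let $v=(\ln n)1_b$, so that $p_v(b)\ge1/2$. Then $q_0(b)\le1/4$ and $q_v(b)\ge3/8$. By Girsanov's theorem, the relative entropy of the observations under $0$ with respect to those under $v$ is $(\ln n)^2\mathbb E_0[T_b]/2$. Pinsker's inequality gives $2(1/8)^2\le(\ln n)^2kt/(2n)$. In the original units $t$ is replaced by $\lambda^2t$, which gives the claim. ■

## D Proofs of the results of Section 6

For Theorem 7 we also rescale time so that $D=1$ and $\gamma=\pi^2/2$. We regard $p$ as the function $y\mapsto p_y$, and read inequalities coordinatewise. With $\xi$ a standard normal vector, let

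$$P_sf(y)=\mathbb E\big[f(y+\sqrt s\,\Sigma^{1/2}\xi)\big],\qquad\mathcal L=\frac12\sum_{a,b}\Sigma_{ab}\partial_a\partial_b$$

All derivatives of $p$ are bounded, and $\partial_sP_s=P_s\mathcal L$ on such functions.

We use the Gaussian isoperimetric inequality (Borell, 1975) in the following form. If $\xi$ belongs to a closed set with probability at least $1/2$, then its distance $r$ from that set satisfies $\mathbb P(r>x)\le\mathbb P(\xi_1>x)$ for all $x\ge0$.

**Lemma 11** *We have $P_sp\le2p$ for $s\le1$. Moreover, there is a universal $K_0$ such that, for all $j\ge1$,*

$$\frac{|\mathcal L^jp|}{j!}\le B_j\,p,\qquad B_j=e^{K_0\sqrt j}\,j!\,\gamma^{-j}$$

**Proof** Fix $y$ and $a$. Write $p_b=p_y(b)$ and $x_b=\Sigma^{1/2}(1_b-1_a)$. These vectors form a set of diameter at most 1 that contains 0. We have

$$p_{y+z\Sigma^{1/2}\xi}(a)=\frac{p_a}{\Phi(z)},\qquad\Phi(z)=\sum_bp_be^{z\langle x_b,\xi\rangle}$$

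By Jensen's inequality, $1/\Phi(\sqrt s)\le\Phi(-\sqrt s)$, whose mean is at most $e^{s/2}$. This proves the first claim.

By the formula for Gaussian moments, $\mathcal L^jp_y(a)/j!$ equals $p_a$ times the mean of the coefficient of $z^{2j}$ in $1/\Phi$. We bound this coefficient by finding a disk on which $\Phi$ is not small.

The closed set of vectors $\xi'$ with $\sum_bp_be^{|\langle x_b,\xi'\rangle|}\le8$ has Gaussian measure at least $1/2$, because the sum has mean at most $2e^{1/2}<4$. Write $\xi=\xi'+h$, where $\xi'$ is a nearest point of this set, and let $r=|h|$. Then $\langle x_b,h\rangle=m+d_b$ for some numbers with $|m|,|d_b|\le r/2$, and

$$e^{-zm}\Phi(z)=\sum_bp_be^{zd_b}+\sum_bp_be^{zd_b}\big(e^{z\langle x_b,\xi'\rangle}-1\big)$$

Let $|z|\le\pi/(r+600)$. Since $\cos(\pi x/2)\ge1-x$ on $[0,1]$, the first sum has real part at least $600e^{-\pi/2}/(r+600)$. Since $|e^{zx}-1|\le|z|e^{|x|}$ for $|z|\le1$, the second has modulus at most $8\pi e^{\pi/2}/(r+600)$. The first numerator exceeds the second by more than 3, and $|e^{zm}|\ge e^{-\pi/2}$. Hence

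$$|\Phi(z)|\ge\frac1{2(r+600)}$$

By Cauchy's estimate, the coefficient is at most $2(r+600)^{2j+1}\pi^{-2j}$ in modulus.

The $L^{2j+1}$ norm of $\xi_1$ is of order $\sqrt j$. By the isoperimetric and Minkowski inequalities,

$$\mathbb E\big[(r+600)^{2j+1}\big]\le\big(\|\xi_1\|_{2j+1}+600\big)^{2j+1}\le e^{K\sqrt j}\,\mathbb E|\xi_1|^{2j+1}\le e^{K\sqrt j}\,2^jj!$$

The second claim follows. ■

**Proof of Theorem 7, point 1** Let $t_j=(j+K_1\sqrt j)/\gamma$ for $j\ge0$, and $s_j=1/t_j$ for $j\ge1$. We have $j!\le e\sqrt j\,(j/e)^j$ and $(1+K_1/\sqrt j)^j\ge(1+K_1)^{\sqrt j}$. So a large universal $K_1$ ensures

$$s_j\le1\qquad\text{and}\qquad B_js_j^j\le e^{-j}/20\qquad\forall j\ge1\tag{18}$$

Define

$$G_j(s)=\sum_{i=0}^{j-1}\frac{(-s)^i}{i!}\mathcal L^ip,\qquad g_j=G_j(s_j)$$

The coordinates of $g_j$ sum to 1. Since $s_j\le s_i$ for $i\le j$, Lemma 11 and (18) give $g_j\ge p/2$.

For $0\le s'\le s\le s_j$,

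$$\frac{\mathrm d}{\mathrm ds}P_{s-s'}G_j(s)=\frac{(-s)^{j-1}}{(j-1)!}P_{s-s'}\mathcal L^jp$$

and the modulus of the right side is at most $2js^{j-1}B_j\,p$. Integration gives

$$\big|P_{s_j-s'}\,g_j-G_j(s')\big|\le e^{-j}p/10\tag{19}$$

Also $|G_j(s_{j+1})-g_{j+1}|\le e^{-j}p/20$. Since $p\le2g_{j+1}$, we obtain

$$P_{s_j-s_{j+1}}\,g_j\le(1+0.3e^{-j})\,g_{j+1}$$

Let $c_j=1-e^{-j}$. Then $c_j(1+0.3e^{-j})\le c_{j+1}$. So the functions

$$f_1=c_1g_1,\qquad f_{j+1}=c_{j+1}g_{j+1}-c_jP_{s_j-s_{j+1}}\,g_j$$

are nonnegative, and the coordinates of $f_j$ sum to $c_j-c_{j-1}$.

The procedure draws an integer $j\ge1$ with probability $c_j-c_{j-1}$. It waits until $t_j$ and chooses according to $f_j(X(t_j)/t_j)/(c_j-c_{j-1})$. Its choice probabilities are

$$q_v=\sum_{j\ge1}P_{s_j}f_j(v)=\lim_{j\to\infty}c_jP_{s_j}g_j(v)=p_v$$

because the sum telescopes and (19) applies with $s'=0$.

Finally, if $t_j\le t<t_{j+1}$, then $\mathbb P(\tau>t)=e^{-j}$ and $j\le\gamma t<j+1+K_1\sqrt{j+1}$. This gives the tail bound, and integration gives the bound on the mean. ■

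**Proof of Theorem 7, point 2** Let $a,b$ attain the maximum that defines $D$. Let $h=\Sigma(1_a-1_b)$, so that $h(a)-h(b)=1$. By Girsanov's theorem, the likelihood ratio of $v+zh$ to $v$ at time $\tau$ is $e^{zN-z^2\tau/2}$, where

$$N=X_a(\tau)-X_b(\tau)-(v(a)-v(b))\tau$$

Let $v_m$ equal $0$ at $a$ and $b$ and $-m$ elsewhere. By Lemma 9, $\mathbb E_{v_m}[\tau]$ is at least the variance of $h$ under $p_{v_m}$. This variance tends to $1/4$ as $m\to\infty$.

Now suppose that $\sup_{v,t}e^{\gamma't}\mathbb P_v(\tau>t)<\infty$ for some $\gamma'>\pi^2/2$. Fix $y_0\in(\pi,\sqrt{2\gamma'})$. For $z=x+iy$ with $|y|<y_0$,

$$\mathbb E_{v_m}\big|e^{zN-z^2\tau/2}\big|=\mathbb E_{v_m+xh}\big[e^{y^2\tau/2}\big]$$

is bounded uniformly in $z$ and $m$. So the functions $z\mapsto\mathbb E_{v_m}[1_{\{a^*=a\}}e^{zN-z^2\tau/2}]$ are holomorphic and uniformly bounded on this strip.

On the real line they equal $p_{v_m+xh}(a)$, which tends to $F(x)$. By Montel's theorem, $F$ extends holomorphically to the strip. This is impossible, since $F$ has a pole at $i\pi$. ■

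**Proof of Proposition 8** Comparing a sample of $b$ with an independent uniform variable gives a coin with probability of heads $v(b)$. We turn such coins into Brownian evidence, using the standard Poisson construction of an exponential coin (see Dughmi et al., 2021).

Let $\varphi$ be the standard normal density. Draw $x$ from the density proportional to $\varphi(x)e^{x_+}$, and flip a Poisson number of coins with mean $|x|$. If $x>0$, accept when all are heads. Otherwise accept when all are tails. Repeat until acceptance.

Given $x$, the acceptance probability is $e^{xv(b)-x_+}$. So the accepted value is normal with mean $v(b)$ and variance 1. Each attempt succeeds with probability at least $1/\int\varphi(x)e^{x_+}\mathrm dx>1/3$, so the mean number of flips is at most $K$.

Use such values as the increments of a path over unit intervals, and interpolate them by independent Brownian bridges. The result is a Brownian motion with drift $v(b)$. Run the Rematch algorithm on these paths, generating each interval when it is first needed. Whether an interval is needed is decided before its coins are flipped. So the mean number of samples of $b$ is at most $K(1+\mathbb E_v[T_b])$. Theorem 3 and (14) give the upper bounds.

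For the lower bound, let all coins be fair and then raise the mean of $b$ by $\delta=2\ln(n-1)/\beta\le1/4$. The probability of choosing $b$ goes from $1/n$ to $1-1/n$. The relative entropy between these two Bernoulli laws is $(1-2/n)\ln(n-1)$. That between the two coins is $-\frac12\ln(1-4\delta^2)\le3\delta^2$.

By Wald's identity and the data processing inequality (Kaufmann, Cappé and Garivier, 2016, Lemma 1), the former entropy is at most the latter times the mean number of samples of $b$ under fair coins. So this mean is at least $\beta^2/(36\ln n)$. Summing over $b$ completes the proof. ■

## E References

Baldassi, C., Cerreia-Vioglio, S., Maccheroni, F., Marinacci, M., and Pirazzini, M. (2020a). A behavioral characterization of the drift diffusion model and its multialternative extension for choice under time pressure. *Management Science*, 66, 5075-5093.

Baldassi, C., Cerreia-Vioglio, S., Maccheroni, F., Marinacci, M., and Pirazzini, M. (2020b). Multialternative neural decision processes. arXiv:2005.01081.

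Borell, C. (1975). The Brunn-Minkowski inequality in Gauss space. *Inventiones Mathematicae*, 30, 207-216.

Cerreia-Vioglio, S., Maccheroni, F., Marinacci, M., and Rustichini, A. (2023). Multinomial logit processes and preference discovery: inside and outside the black box. *Review of Economic Studies*, 90, 1155-1194. We refer to the version of January 2021.

Chen, Y., and Ghahramani, Z. (2016). Scalable discrete sampling as a multi-armed bandit problem. *International Conference on Machine Learning*. arXiv:1506.09039.

Dughmi, S., Hartline, J., Kleinberg, R., and Niazadeh, R. (2021). Bernoulli factories and black-box reductions in mechanism design. *Journal of the ACM*, 68. arXiv:1703.04143.

Fotakis, D., Kalavasis, A., and Tzamos, C. (2022). Perfect sampling from pairwise comparisons. *Advances in Neural Information Processing Systems*, 35.

Kaufmann, E., Cappé, O., and Garivier, A. (2016). On the complexity of best-arm identification in multi-armed bandit models. *Journal of Machine Learning Research*, 17, 1-42.

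Keane, M. S., and O'Brien, G. L. (1994). A Bernoulli factory. *ACM Transactions on Modeling and Computer Simulation*, 4, 213-219.

Kearns, M., and Saul, L. (1998). Large deviation methods for approximate probabilistic inference. *Conference on Uncertainty in Artificial Intelligence*.

Krajbich, I., and Rangel, A. (2011). Multialternative drift-diffusion model predicts the relationship between visual fixations and choice in value-based decisions. *Proceedings of the National Academy of Sciences*, 108, 13852-13857.

Lou, M., Bresler, G., and Pananjady, A. (2025). Efficient reductions from a Gaussian source with applications to statistical-computational tradeoffs. arXiv:2510.07250.

Marley, A. A. J., and Colonius, H. (1992). The "horse race" random utility model for choice probabilities and reaction times, and its competing risks interpretation. *Journal of Mathematical Psychology*, 36, 1-20.

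Matejka, F., and McKay, A. (2015). Rational inattention to discrete choices: a new foundation for the multinomial logit model. *American Economic Review*, 105, 272-298.

McFadden, D. (1973). Conditional logit analysis of qualitative choice behavior. In Zarembka, P. (Ed.), *Frontiers in econometrics*. Academic Press.

McMillen, T., and Holmes, P. (2006). The dynamics of choice among multiple alternatives. *Journal of Mathematical Psychology*, 50, 30-57.

Morris, S., and Strack, P. (2019). The Wald problem and the relation of sequential sampling and ex-ante information costs. Mimeo.

Nacu, S., and Peres, Y. (2005). Fast simulation of new coins from old. *Annals of Applied Probability*, 15, 93-115.

Paulson, E. (1964). A sequential procedure for selecting the population with the largest mean from $k$ normal populations. *Annals of Mathematical Statistics*, 35, 174-180.

Ratcliff, R. (1978). A theory of memory retrieval. *Psychological Review*, 85, 59-108.

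Roxin, A. (2019). Drift-diffusion models for multiple-alternative forced-choice decision making. *Journal of Mathematical Neuroscience*, 9, 5.

Seita, D., Pan, X., Chen, H., and Canny, J. (2017). An efficient minibatch acceptance test for Metropolis-Hastings. *Conference on Uncertainty in Artificial Intelligence*.

Tajima, S., Drugowitsch, J., Patel, N., and Pouget, A. (2019). Optimal policy for multi-alternative decisions. *Nature Neuroscience*, 22, 1503-1511.

Wald, A., and Wolfowitz, J. (1948). Optimum character of the sequential probability ratio test. *Annals of Mathematical Statistics*, 19, 326-339.

Yan, X., Liu, K., Chen, Z., Kawaguchi, K., and Lee, C. H. (2026). Exact probability powering from samples alone at the collision scale. arXiv:2612.47133.
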